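\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Bounded multiplicity theorems for restriction\\ via Gaussian test functions}
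\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kobayashi's geometric criterion for the irreducible
$H$-distinguished representations of a real reductive group $G$ to have uniformly
bounded multiplicities on a reductive subgroup $G'$, where $(G,H)$ is a symmetric pair.

Symmetry breaking operators are tested on polynomials times a generic Gaussian.
This bounds all the multiplicities at once by the codimension of a single ideal
in a polynomial ring, which is finite by Bertini's theorem.
Neither boundary value maps nor holonomic $\mathcal D$-modules are used.
\end{abstract}

\section{Introduction}

Kobayashi and Oshima \cite{KO13} showed that the multiplicities in restrictions from a
real reductive group $G$ to a reductive subgroup $G'$ are uniformly bounded exactly when
the full flag variety of $G_\C$ is $G'_\C$-spherical. Kobayashi \cite{K22} then found a
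criterion of the same kind for the smaller family of representations that are
distinguished by a symmetric subgroup. This article gives a simpler proof of the latter
criterion.

We work in the setting of \cite[Sect.~6]{K22}. Thus $G_\C\supset G'_\C$ are connected
reductive algebraic groups defined over $\R$, and $G\supset G'$ are open subgroups of
their groups of real points. We write $\Irr(G)$ for the set of irreducible smooth
admissible Fr\'echet representations of moderate growth. All homomorphisms between such
representations, and all linear forms on them, are understood to be continuous.
For $\Pi\in\Irr(G)$ we put
\[
 m(\Pi|_{G'}):=\sup_{\pi\in\Irr(G')}\dim_\C\Hom_{G'}(\Pi|_{G'},\pi).
\]

Let $\sigma$ be an involution of $G$ and $H$ an open subgroup of $G^\sigma$.
We denote by $\Irr(G)_H$ the set of $\Pi\in\Irr(G)$ that carry a non-zero $H$-invariant
linear form. One may impose this condition on the contragredient $\Pi^\vee$ instead;
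our proofs cover both conventions.

\begin{definition}[{\cite[Def.~1.3]{K22}}]\label{def:Borel}
Let $\fj$ be a maximal abelian subspace of $\fg^{-\sigma}$ consisting of semisimple
elements. The parabolic subgroup $B_{G/H}$ of $G_\C$ attached to a positive system
$\Sigma^+(\fg_\C,\fj_\C)$ is called a \emph{Borel subgroup for $G/H$}.
\end{definition}

A $G'_\C$-variety is \emph{spherical} if a Borel subgroup of $G'_\C$ has a dense orbit
in it. A holomorphic action on a connected complex manifold is \emph{strongly visible}
\cite[Def.~3.3.1]{K05} if some non-empty invariant open set has an anti-holomorphic
diffeomorphism that preserves each orbit and fixes pointwise a submanifold meeting
every orbit in that open set. Let $G_U$ and $G'_U$ be compact real forms of $G_\C$ and
$G'_\C$.

\begin{theorem}[{Kobayashi \cite[Thm.~1.4]{K22}}]\label{thm:bdd}
For a triple $H\subset G\supset G'$ as above, the following are equivalent:
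\begin{enumerate}
\item[\rm(i)] $\sup_{\Pi\in\Irr(G)_H}m(\Pi|_{G'})<\infty$.
\item[\rm(ii)] The $G'_\C$-variety $G_\C/B_{G/H}$ is spherical.
\item[\rm(iii)] The action of $G'_U$ on $G_\C/B_{G/H}$ is strongly visible.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Tensor product, \cite[Thm.~1.5]{K22}}]\label{thm:tensor}
Let $(G,H_1)$ and $(G,H_2)$ be symmetric pairs, and let $G_\C$ act diagonally on
$X=G_\C/B_{G/H_1}\times G_\C/B_{G/H_2}$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\dim_\C\Hom_G(\Pi_1\otimes\Pi_2,\Pi)$ is bounded as $\Pi_j$ ranges over
$\Irr(G)_{H_j}$ $(j=1,2)$ and $\Pi$ over $\Irr(G)$.
\item[\rm(ii)] $X$ is $G_\C$-spherical.
\item[\rm(iii)] The action of $G_U$ on $X$ is strongly visible.
\end{enumerate}
\end{theorem}

The equivalence (ii) $\Leftrightarrow$ (iii) is a theorem of Tanaka \cite{Tn22} on group
actions. It is quoted in \cite{K22}, and we quote it in the same way
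(Fact~\ref{fact:Tanaka}). What we prove is the equivalence (i) $\Leftrightarrow$ (ii).

The hard direction is (ii) $\Rightarrow$ (i). In \cite{K22} it rests on Oshima's
embedding theorem \cite{O88}, which comes from hyperfunction boundary values, and on
Tauchi's estimate \cite{Tu21} for the solutions of holonomic systems.
Kitagawa \cite{Ki21a} bounds multiplicities through polynomial identities of
$(U(\fg_\C)/\Ann\Pi)^{G'_\C}$, using his theory of uniformly bounded families of
$\mathcal D$-modules \cite{Ki21b}. Aizenbud and Gourevitch \cite{AG21} bound
$m(\Pi|_{G'})$ under a hypothesis on the associated variety of $\Ann\Pi$. Their work
builds on that of Aizenbud, Gourevitch and Minchenko \cite{AGM16}, where relative
characters are shown to be holonomic and the solutions of algebraic families of
holonomic systems are estimated.

Our proof avoids these theories. We map the Schwartz space of a matrix algebra onto
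$\Pi$ and use only test functions $Fe^{-\kappa}$, where $F$ is a polynomial and $\kappa$
is a fixed quadratic form. The differential equations satisfied by a symmetry breaking
operator then become rules for lowering the degree of $F$. The parameters of $\Pi$ and
$\pi$ affect only the terms of lower degree, so uniformity needs no separate argument.

We derive (ii) $\Rightarrow$ (i) from the next two theorems. Write $U=U(\fg_\C)$, with
its usual filtration $U_k$, and identify $\gr U$ with $\C[\fg_\C^*]$.
For a subspace $\fq\subset\fg_\C$, let $\fq^\perp\subset\fg_\C^*$ be its annihilator.

\begin{theorem}[Uniform estimate]\label{thm:estimate}
Let $Q$ be a parabolic subgroup and $B'$ an algebraic subgroup of $G_\C$, with Lie
algebras $\fq$ and $\fb'$, such that $\#(B'\backslash G_\C/Q)<\infty$.
Let $\mathcal I\subset\C[\fg_\C^*]$ be a graded ideal whose zero set lies in
$\Ad^*(G_\C)\fq^\perp$. Then there is a constant $C$ such that
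\[
 \dim_\C\Hom_{\fb'}(\Pi,\C_\chi)\le C
\]
for every character $\chi$ of $\fb'$ and every $\Pi\in\Irr(G)$ with
$\mathcal I\subset\gr\Ann\Pi$.
\end{theorem}

\begin{theorem}\label{thm:ann}
Let $\fq$ be the Lie algebra of $B_{G/H}$. There is a graded ideal
$\mathcal I\subset\C[\fg_\C^*]$, with zero set in $\Ad^*(G_\C)\fq^\perp$, such that
$\mathcal I\subset\gr\Ann\Pi$ for all $\Pi\in\Irr(G)_H$.
\end{theorem}

Several ingredients have precedents. The use of annihilators in this problem is due to
\cite{Ki21a,AG21}. Theorem~\ref{thm:ann} is essentially known, by Borho--Brylinski
\cite{BB82} (see also \cite{GS20,HO22}), and we include a full proof. The passage from
linear forms on $\Pi$ to tempered distributions follows \cite{AGM16}. Choosing $\kappa$
generically is analogous to the use of the Weil representation in Bernstein's argument
presented there, and to the generic maximal compact subgroup that is combined with
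Yamashita's criterion \cite{Y94} in \cite{AG21}. Lowering the degree modulo an ideal of
Jacobian type is the method of Dwork and Griffiths \cite{Gr69}. Li, Xiao and Yu
\cite[Sect.~3]{LXY26} recently used Gaussian test functions and induction on the degree
for a different purpose, namely to show that an involution fixes all invariant
distributions. The contribution of this article is the proof of
Theorem~\ref{thm:estimate}, in which Bertini's theorem on the asymptotic cone of $G_\C$
takes the place of holonomicity.

\vskip 1pc
\noindent{\bf Organization of the paper}\newline
Section~\ref{sec:prelim} states the classical results that we quote.
Theorems~\ref{thm:estimate} and~\ref{thm:ann} are proved in Sections~\ref{sec:estimate}
and~\ref{sec:ann}, which are independent of each other. Section~\ref{sec:proof} contains
the proof of Theorems~\ref{thm:bdd} and~\ref{thm:tensor}, and Section~\ref{sec:ex}
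records two further consequences.

\section{Preliminaries}\label{sec:prelim}

In this section we state the four facts on which the proof of
(i) $\Leftrightarrow$ (ii) relies. Induced representations are smooth and unnormalized.

\begin{fact}[{Casselman, Wallach; \cite[3.8.3, 11.6.7]{Wal}}]\label{fact:Cas}
Let $P=MAN$ be a minimal parabolic subgroup of $G$. Each $\Pi\in\Irr(G)$ embeds in some
$\Ind_P^G(\xi_1)$ and is a quotient of some $\Ind_P^G(\xi_2)$, where $\xi_1$ and $\xi_2$
are irreducible finite-dimensional representations of $P/N$.
\end{fact}

\begin{fact}[Brion \cite{B86}, Vinberg \cite{V86}, Vinberg--Kimelfeld \cite{VK78}]
\label{fact:sph}
Let a connected complex reductive group act on an irreducible variety $X$.
If $X$ is spherical, then a Borel subgroup has finitely many orbits in $X$.
If $X$ is affine and $\C[X]$ is multiplicity-free, then $X$ is spherical.
\end{fact}

\begin{fact}[Bertini]\label{fact:Bertini}
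Let $Z$ be a smooth complex variety, $W$ a finite-dimensional vector space, and
$w\mapsto f_w$ a linear map $W\to\C[Z]$ such that the $f_w$ have no common zero.
Then, for all $w$ in a non-empty Zariski open subset of $W$, there is no point of $Z$ at
which both $f_w$ and $df_w$ vanish.
\end{fact}

This is generic smoothness \cite[Cor.~III.10.7]{Ha77}, applied to the projection of the
smooth variety $\{(z,w):f_w(z)=0\}$ to $W$.

\begin{fact}[{Hermite expansions; \cite[Appendix to V.3]{RS80}}]\label{fact:Hermite}
For a positive definite quadratic form $\kappa$ on $\R^N$, the space
$\C[x_1,\dots,x_N]e^{-\kappa}$ is dense in the Schwartz space $\mathcal S(\R^N)$.
\end{fact}

\section{Bounded multiplicity results for eigenfunctionals}\label{sec:estimate}

In this section we prove Theorem~\ref{thm:estimate}. Fix a closed embedding
$G_\C\subset SL_n(\C)$ defined over $\R$, and put $E=M_n(\C)$ and $E_\R=M_n(\R)$.
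Then $G$ is a closed submanifold of $E_\R$. Left and right translations on $E$ define
actions $L$ and $R$ on functions, with
\[
 (L(Y)f)(x)=-df_x(Yx),\qquad (R(Y)f)(x)=df_x(xY)\qquad(Y\in\fg).
\]
We extend them complex linearly to $U$. Fix also a minimal parabolic subgroup $P$ of $G$
and a Borel subgroup $B$ of $G_\C$ whose Lie algebra $\fb$ lies in $\fp_\C$.

\subsection{Representations as quotients of the Schwartz space}

\begin{lemma}\label{lem:A}
For each $\Pi\in\Irr(G)$ there are a linear form $\nu$ on $\fb$ and a continuous linear
surjection $A\colon\mathcal S(E_\R)\to\Pi$ such that
\begin{enumerate}
\item[\rm(1)] $Af=0$ if $f|_G=0$;
\item[\rm(2)] $A(R(Y)f)=\nu(Y)Af$ for $Y\in\fb$;
\item[\rm(3)] $A(L(u)f)=\Pi(u)Af$ for $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:Cas} it suffices to construct such a map onto $\Ind_P^G(\xi)$, where
$(\xi,V)$ is an irreducible finite-dimensional representation of $P/N$.
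Let $dp$ be a left Haar measure on $P$, and for $v\in V$ put
\[
 (A_vf)(g):=\int_Pf(gp)\,\xi(p)v\,dp\qquad(g\in G).
\]
Since $G\subset SL_n(\R)$, the function $\xi(p)$ grows at most polynomially in the matrix
norm $\|p\|$, and $\|p\|^{-k}$ is integrable over $P$ for large $k$. Hence $A_v$ is a
continuous $G$-homomorphism $\mathcal S(E_\R)\to\Ind_P^G(\xi)$. This gives (1) and (3).
A change of variables shows that
\begin{equation}\label{eqn:right}
 A_v(R(p)f)=\delta(p)\,A_{\xi(p)^{-1}v}f\qquad(p\in P)
\end{equation}
for a positive character $\delta$ of $P$. By Lie's theorem there is a $\fb$-eigenvector
$v\ne0$. Differentiating \eqref{eqn:right}, we see that $A:=A_v$ satisfies (2).

It remains to prove surjectivity. The vectors $\xi(p)v$ span $V$, so by
\eqref{eqn:right} the image of $A$ contains that of every $A_{v'}$. Take
$\phi\in C_c^\infty(G)$ with $\int_P\phi(gp)\,dp=1$ for all $g$. Given
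$\Phi\in\Ind_P^G(\xi)$, write $\phi\Phi=\sum f_iv_i$ in a basis $(v_i)$ of $V$, and
extend each $f_i$ to an element of $C_c^\infty(E_\R)$. Then $\Phi=\sum A_{v_i}f_i$.
\end{proof}

\subsection{Choice of the Gaussian}

Let $I_\infty\subset\C[E]$ be the graded ideal spanned by the top-degree parts of the
polynomials that vanish on $G_\C$. Its zero set $E_\infty\subset E$ is the
\emph{asymptotic cone} of $G_\C$. It is stable under the action $x\mapsto g_1xg_2^{-1}$
of $G_\C\times G_\C$.

\begin{lemma}\label{lem:cone}
The group $Q\times B$ has finitely many orbits in $E_\infty$, and each of them is stable
under multiplication by $\C^\times$.
\end{lemma}

\begin{proof}
The ring $\C[E]/I_\infty$ is the graded ring of $\C[G_\C]$ for the filtration by degree.
By complete reducibility it is isomorphic to $\C[G_\C]$ as a $G_\C\times G_\C$-module,
so it is multiplicity-free. The same is therefore true of the coordinate ring of each
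irreducible component of $E_\infty$. As $Q\times B$ contains a Borel subgroup of
$G_\C\times G_\C$, Fact~\ref{fact:sph} gives the finiteness. The divisible group
$\C^\times$ permutes these finitely many orbits, and hence preserves each of them.
\end{proof}

For $x\in E$ and $g\in G_\C$ we put
\[
 T(x,g):=\fb'x+(\Ad(g)\fq)\,x+x\,\fb\ \subset E.
\]
The following lemma is the only place where the hypothesis on $B'$ is used.

\begin{lemma}\label{lem:generic}
There is a quadratic form $\kappa$ on $E$, real and positive definite on $E_\R$, such
that $d\kappa_x$ is not identically zero on $T(x,g)$ for any
$x\in E_\infty\setminus\{0\}$ and $g\in G_\C$.
\end{lemma}

\begin{proof}
Write $G_\C=\bigcup_iB'g_iQ$, a finite union. For each $i$ and each $(Q\times B)$-orbit
$O$ in $E_\infty\setminus\{0\}$, consider the map
\[
 \psi_{i,O}\colon B'\times O\to E\setminus\{0\},\qquad(b,y)\mapsto bg_iy .
\]
There are finitely many such maps by Lemma~\ref{lem:cone}. Quadratic forms have no common
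zero on $E\setminus\{0\}$. By Fact~\ref{fact:Bertini}, for $\kappa$ in a non-empty
Zariski open set, none of the functions $\kappa\circ\psi_{i,O}$ has a critical point with
critical value $0$. The real positive definite forms are Zariski dense, so we can choose
$\kappa$ among them.

Suppose that $x\in E_\infty\setminus\{0\}$ and that $d\kappa_x$ vanishes on $T(x,g)$.
Choose $i$ and $b\in B'$ with $g\in bg_iQ$. Put $y=(bg_i)^{-1}x$, and let $O$ be the
orbit of $y$. Then $\psi_{i,O}(b,y)=x$, and the image of the differential of $\psi_{i,O}$
at $(b,y)$ is
\[
 \fb'x+bg_i(\fq y+y\fb)=T(x,g).
\]
Thus $(b,y)$ is a critical point of $\kappa\circ\psi_{i,O}$. Since $O$ is stable under
$\C^\times$, this image contains $x$, whence $2\kappa(x)=d\kappa_x(x)=0$.
This contradicts the choice of $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

Fix $\kappa$ as in Lemma~\ref{lem:generic}, and define a quadratic map
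$\mu\colon E\to\fg_\C^*$ by $\mu(x)(Y):=d\kappa_x(Yx)$. Let $\mathcal K\subset\C[E]$ be
the graded ideal generated by the following four families of polynomials in $x$:
\begin{enumerate}
\item[(a)] the homogeneous elements of $I_\infty$;
\item[(b)] $d\kappa_x(xY)$, for $Y\in\fb$;
\item[(c)] $d\kappa_x(Yx)$, for $Y\in\fb'$;
\item[(d)] $p(\mu(x))$, for homogeneous $p\in\mathcal I$.
\end{enumerate}
Let $x$ be a common zero. By (a) it lies in $E_\infty$. By (d), $\mu(x)$ annihilates
$\Ad(g)\fq$ for some $g\in G_\C$. Together with (b) and (c), this says that $d\kappa_x$
vanishes on $T(x,g)$. So $x=0$ by Lemma~\ref{lem:generic}, and the Nullstellensatz gives
\begin{equation}\label{eqn:C}
 C:=\dim_\C\C[E]/\mathcal K<\infty .
\end{equation}
This number depends on neither $\Pi$ nor $\chi$.

Now let $\Pi$ and $\chi$ be as in the theorem, and take $A$ and $\nu$ from
Lemma~\ref{lem:A}. Define a subspace of $\C[E]$ by
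\[
 \mathcal N:=\{F\in\C[E]:\ \ell(A(Fe^{-\kappa}))=0
 \text{ for all }\ell\in\Hom_{\fb'}(\Pi,\C_\chi)\}.
\]
By Fact~\ref{fact:Hermite}, the vectors $A(Fe^{-\kappa})$ are dense in $\Pi$.
Hence $\Hom_{\fb'}(\Pi,\C_\chi)$ embeds in the dual of $\C[E]/\mathcal N$, and it
suffices to show that $\mathcal N$ has codimension at most $C$.

We claim that for each generator $s$ in (a)--(d) and each homogeneous polynomial $F$,
the space $\mathcal N$ contains an element of the form
\begin{equation}\label{eqn:lower}
 sF+(\text{terms of degree less than }\deg s+\deg F).
\end{equation}
In case (a), take $\tilde sF$, where $\tilde s$ vanishes on $G_\C$ and has top-degree
part $s$. It lies in $\mathcal N$ by Lemma~\ref{lem:A}~(1). For the other cases we use
the formulas
\begin{align*}
 e^{\kappa}R(Y)(Fe^{-\kappa})&=-d\kappa_x(xY)\,F+R(Y)F,\\
 e^{\kappa}L(Y)(Fe^{-\kappa})&=d\kappa_x(Yx)\,F+L(Y)F.
\end{align*}
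On each right-hand side the first term raises the degree by two, while the second
preserves it. So the following polynomials have the form \eqref{eqn:lower} in cases (b),
(c) and (d), respectively:
\[
 e^{\kappa}(\nu(Y)-R(Y))(Fe^{-\kappa}),\qquad
 e^{\kappa}(L(Y)-\chi(Y))(Fe^{-\kappa}),\qquad
 e^{\kappa}L(u)(Fe^{-\kappa}).
\]
Here $u\in U_{\deg p}$ is an element of $\Ann\Pi$ with symbol $p$, which exists because
$\mathcal I\subset\gr\Ann\Pi$. All three lie in $\mathcal N$ by Lemma~\ref{lem:A}~(2)
and~(3). This proves the claim.

By the claim, each homogeneous element of $\mathcal K$ is congruent modulo $\mathcal N$
to a polynomial of smaller degree. Let $W$ be a graded complement to $\mathcal K$ in
$\C[E]$. Induction on the degree gives $\C[E]=W+\mathcal N$, and $\dim W=C$.
Theorem~\ref{thm:estimate} follows.\qed

\section{Annihilators of $H$-distinguished representations}\label{sec:ann}

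In this section we prove Theorem~\ref{thm:ann}. Let $Q=B_{G/H}$, and write
$\fq=\fl+\fu$, where $\fl$ is the centralizer of $\fj$ in $\fg_\C$ and $\fu$ is the
nilradical. Put $\fr=[\fq,\fq]=[\fl,\fl]+\fu$. The algebra $U$ acts by differential
operators on the variety $G_\C/[Q,Q]$. We denote by $J$ the kernel of this action.
It is a two-sided ideal, stable under $\Ad(G_\C)$.

\subsection{The ideal $J$}

\begin{lemma}[{cf.\ \cite{BB82}}]\label{lem:BB}
The zero set of $\gr J$ is contained in $\Ad^*(G_\C)\fr^\perp$.
\end{lemma}

\begin{proof}
Filter $D=U/J$ by the order of differential operators. These operators commute with the
right action of $Q$ on $G_\C/[Q,Q]$. Their principal symbols are therefore regular
functions on the quotient of the cotangent bundle by $Q$, which is
\[
 Z=\{(gQ,\zeta)\in G_\C/Q\times\fg_\C^*:\ \zeta\in\Ad^*(g)\fr^\perp\}.
\]
The projection $Z\to\fg_\C^*$ is proper. Hence its image $\Ad^*(G_\C)\fr^\perp$ is a
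closed cone, and $\C[Z]$ is a finitely generated $\C[\fg_\C^*]$-module. So is the
submodule $\gr D$. Lift finitely many homogeneous generators of $\gr D$ to $D$, and
choose $c$ such that the lifts lie in the image of $U_c$. Induction on $k$ shows that
every element of $D$ of order at most $k$ lies in the image of $U_{k+c}$.

Let $p$ be a homogeneous polynomial of degree $d\ge1$ vanishing on
$\Ad^*(G_\C)\fr^\perp$, and let $u\in U_d$ have symbol $p$. Then $u$ has order at most
$d-1$ in $D$, so $u^{c+1}$ has order at most $(c+1)(d-1)$. It follows that
$u^{c+1}\in J+U_{(c+1)d-1}$, that is, $p^{c+1}\in\gr J$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:kill}
One has $J\subset\fh_\C U$.
\end{lemma}

\begin{proof}
Put $\fs=\fh_\C\cap[\fg_\C,\fg_\C]$. It is the Lie algebra of a connected reductive
algebraic subgroup $S$ of $G_\C$. Since $\sigma\fu$ is the nilradical opposite to $\fu$,
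and $\fl=(\fl\cap\fh_\C)+\fj_\C$ with $\fj_\C$ central in $\fl$, we have
\[
 \fg_\C=\fq+\fs,\qquad[\fl,\fl]\subset\fs .
\]

Let $V$ be an irreducible submodule of $\C[G_\C/S]$. Evaluation at the base point $o$ is
a non-zero $S$-invariant linear form on $V$. As $S$ is reductive, $V$ also has an
$S$-fixed vector $v\neq0$, and then $V=U(\fq)v$. Thus the non-zero $\fl$-module
$V/\fu V$ is generated by a vector killed by the ideal $[\fl,\fl]$, so $[\fl,\fl]$ acts
trivially on it. Consequently $V$ has a non-zero $[Q,Q]$-invariant linear form.
It therefore embeds in $\C[G_\C/[Q,Q]]$, and $JV=0$.

We have shown that $J$ annihilates $\C[G_\C/S]$. Since $G_\C/S$ is affine, regular
functions realize every finite jet at $o$. By the Poincar\'e--Birkhoff--Witt theorem, an
element $u\in U$ with $(L(u)f)(o)=0$ for all regular $f$ thus lies in $\fs U$.
Hence $J\subset\fs U\subset\fh_\C U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ann}}

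Let $\mathcal I$ be the ideal generated by $\gr J$ and the homogeneous $G_\C$-invariant
polynomials of positive degree. Identify $\fg_\C^*$ with $\fg_\C$ by an invariant form.
Then $\fq^\perp=\fu$ and $\fr^\perp=\mathfrak z(\fl)+\fu$, where $\mathfrak z(\fl)$ is
the center of $\fl$. By Lemma~\ref{lem:BB}, a zero of $\mathcal I$ is conjugate to some
$Y+Y'$ with $Y\in\mathfrak z(\fl)$ and $Y'\in\fu$. The invariant polynomials take the
same values at $Y+Y'$ as at the semisimple element $Y$, so $Y=0$. Hence the zero set of
$\mathcal I$ lies in $\Ad^*(G_\C)\fq^\perp$.

Let $\eta\ne0$ be an $H$-invariant linear form on $\Pi\in\Irr(G)$. The subspace $J\Pi$ is
$G$-stable, and $\eta$ vanishes on it by Lemma~\ref{lem:kill}. Its closure is thus a
proper subrepresentation, so $J\subset\Ann\Pi$. Next, a homogeneous invariant polynomial
of positive degree is the symbol of a central element $z\in U$. This element acts on
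$\Pi$ by a scalar $z_\Pi$, and $z-z_\Pi\in\Ann\Pi$ has the same symbol.
Therefore $\mathcal I\subset\gr\Ann\Pi$.

Finally, the anti-automorphism of $U$ that is $-1$ on $\fg$ exchanges $\Ann\Pi$ and
$\Ann\Pi^\vee$. So $\gr\Ann\Pi^\vee=\gr\Ann\Pi$, and the theorem holds under either
convention for $\Irr(G)_H$.\qed

\section{Proof of Theorems~\ref{thm:bdd} and~\ref{thm:tensor}}\label{sec:proof}

Throughout this section $Q=B_{G/H}$, $P'$ is a minimal parabolic subgroup of $G'$, and
$B'$ is a Borel subgroup of $G'_\C$ with $\fb'\subset\fp'_\C$. The equivalence
(ii) $\Leftrightarrow$ (iii) is the following known result.

\begin{fact}[{Tanaka \cite{Tn22}, as used in \cite[Thm.~4.2]{K22}}]\label{fact:Tanaka}
A flag variety of $G_\C$ is $G'_\C$-spherical if and only if the action of $G'_U$ on it
is strongly visible.
\end{fact}

\subsection{Proof of (ii) $\Rightarrow$ (i) in Theorem~\ref{thm:bdd}}
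\label{subsec:bdd}

Let $\pi\in\Irr(G')$, and embed it in $\Ind_{P'}^{G'}(\xi)$ by Fact~\ref{fact:Cas}.
Evaluation at the identity is a non-zero $P'$-homomorphism $\pi\to\xi$, hence a
surjection. Lie's theorem, applied to the dual of $\xi$, now gives a non-zero
$\lambda\in\Hom_{\fb'}(\pi,\C_\chi)$ for some character $\chi$ of $\fb'$.
A non-zero $G'$-homomorphism into $\pi$ has dense image, so composition with $\lambda$
is an injection
\[
 \Hom_{G'}(\Pi|_{G'},\pi)\hookrightarrow\Hom_{\fb'}(\Pi,\C_\chi).
\]
If (ii) holds, then $\#(B'\backslash G_\C/Q)<\infty$ by Fact~\ref{fact:sph}.
By Theorems~\ref{thm:estimate} and~\ref{thm:ann}, the dimension of the right-hand side
is bounded independently of $\Pi\in\Irr(G)_H$ and $\chi$. This is (i).\qed

\subsection{Proof of (i) $\Rightarrow$ (ii) in Theorem~\ref{thm:bdd}}

We use the argument of Vinberg--Kimelfeld \cite{VK78} and take powers of highest weight
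vectors, as in \cite[Sect.~2.4]{K22}. With a suitable projective embedding the
representations that arise are already $H$-distinguished, so their highest weights need
no adjustment.

Let $d=\dim\fu$, and let $w$ span the line $\bigwedge^d\fu$ in $\bigwedge^d\fg_\C$.
The stabilizer of this line is $Q$, so $G_\C/Q$ embeds in
$\mathbb P(\bigwedge^d\fg_\C)$. Let $\bigoplus_k\mathcal R_k$ be its homogeneous
coordinate ring. The module $\mathcal R_k$ is dual to the submodule of
$S^k(\bigwedge^d\fg_\C)$ generated by the highest weight vector $w^k$. Hence it is
irreducible under $G_\C$, and so under $G$.

The Killing form induces a bilinear form $\langle\,,\rangle$ on $\bigwedge^d\fg_\C$.
Consider the quadratic form $s(y)=\langle y,\sigma y\rangle$. We have $s(w)\neq0$,
because the Killing form pairs $\fu$ and $\sigma\fu$ perfectly. Moreover $s$ is invariant
under the reductive group $\{g\in G_\C:\Ad(g)\sigma=\sigma\Ad(g)\}$, which contains $H$.
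This group fixes the non-zero vector $s^k\in\mathcal R_{2k}$, and hence also a non-zero
linear form on $\mathcal R_{2k}$. Thus $\mathcal R_{2k}\in\Irr(G)_H$ for all $k$, under
either convention.

Suppose that (ii) fails. By Rosenlicht's theorem \cite{R63}, a connected algebraic group
with no dense orbit on an irreducible variety fixes a non-constant rational function.
Let $\phi$ be such a function for the action of $B'$ on $G_\C/Q$. For some $k$ the
$B'$-stable space $\{f\in\mathcal R_{2k}:\phi f\in\mathcal R_{2k}\}$ is non-zero, and so
it contains a $B'$-eigenvector $f$. For any $N$, the elements
\[
 \phi^if^N=(\phi f)^if^{N-i}\in\mathcal R_{2kN}\qquad(0\le i\le N)
\]
are $B'$-eigenvectors of the same weight. They are linearly independent because $\phi$
is not constant. Hence $m(\mathcal R_{2kN}|_{G'})\ge N+1$, and (i) fails.
This completes the proof of Theorem~\ref{thm:bdd}.\qed

\subsection{Proof of Theorem~\ref{thm:tensor}}

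The elements of $\Irr(G\times G)_{H_1\times H_2}$ are the completed outer tensor products
$\Pi_1\boxtimes\Pi_2$ with $\Pi_j\in\Irr(G)_{H_j}$, and $B_{G/H_1}\times B_{G/H_2}$ is a
Borel subgroup for $(G\times G)/(H_1\times H_2)$. So Theorem~\ref{thm:tensor} is
Theorem~\ref{thm:bdd} for the triple
$H_1\times H_2\subset G\times G\supset\operatorname{diag}G$.\qed

\section{Examples}\label{sec:ex}

We close with two other families to which Theorem~\ref{thm:estimate} applies.
We make no claim that the constant \eqref{eqn:C} is sharp in any of these cases.

\begin{example}[All irreducible representations]
Let $Q$ be a Borel subgroup of $G_\C$, and let $\mathcal I$ be generated by the
homogeneous invariant polynomials of positive degree. Its zero set is the nilpotent cone
$\Ad^*(G_\C)\fq^\perp$, and $\mathcal I\subset\gr\Ann\Pi$ for every $\Pi\in\Irr(G)$.
If $G_\C/Q$ is $G'_\C$-spherical, the argument of Section~\ref{subsec:bdd} gives
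$\sup_{\Pi\in\Irr(G)}m(\Pi|_{G'})<\infty$. This recovers the boundedness assertion of
\cite[Thm.~D]{KO13} for smooth representations, using only Section~\ref{sec:estimate}.
\end{example}

\begin{example}[Subquotients of $C^\infty(G/H)$]
The ideal $J$ is $\Ad(G)$-stable and lies in $\fh_\C U$, so it annihilates
$C^\infty(G/H)$. Under condition (ii) of Theorem~\ref{thm:bdd}, the same constant $C$
therefore bounds $m(\Pi|_{G'})$ for every $\Pi\in\Irr(G)$ that occurs as a subquotient of
$C^\infty(G/H)$.
\end{example}

\begin{thebibliography}{AGM16}

\bibitem[AG21]{AG21}
A.~Aizenbud, D.~Gourevitch, Finite multiplicities beyond spherical spaces,
arXiv:2109.00204.

\bibitem[AGM16]{AGM16}
A.~Aizenbud, D.~Gourevitch, A.~Minchenko, Holonomicity of relative characters and
applications to multiplicity bounds for spherical pairs, Selecta Math.\ {\bf22} (2016),
2325--2345.

\bibitem[BB82]{BB82}
W.~Borho, J.-L.~Brylinski, Differential operators on homogeneous spaces I,
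Invent.\ Math.\ {\bf69} (1982), 437--476.

\bibitem[B86]{B86}
M.~Brion, Quelques propri\'et\'es des espaces homog\`enes sph\'eriques,
Manuscripta Math.\ {\bf55} (1986), 191--198.

\bibitem[GS20]{GS20}
D.~Gourevitch, E.~Sayag, Annihilator varieties of distinguished modules of reductive Lie
algebras, arXiv:2001.11746.

\bibitem[Gr69]{Gr69}
P.~A.~Griffiths, On the periods of certain rational integrals I, II,
Ann.\ of Math.\ {\bf90} (1969), 460--541.

\bibitem[HO22]{HO22}
B.~Harris, Y.~Oshima, On the asymptotic support of Plancherel measures for homogeneous
spaces, arXiv:2201.11293.

\bibitem[Ha77]{Ha77}
R.~Hartshorne, Algebraic Geometry, Springer, 1977.

\bibitem[Ki21a]{Ki21a}
M.~Kitagawa, Uniformly bounded multiplicities, polynomial identities and coisotropic
actions, arXiv:2109.05555.

\bibitem[Ki21b]{Ki21b}
M.~Kitagawa, Family of $\mathcal D$-modules and representations with a boundedness
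property, arXiv:2109.05556.

\bibitem[K05]{K05}
T.~Kobayashi, Multiplicity-free representations and visible actions on complex manifolds,
Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf41} (2005), 497--549.

\bibitem[K22]{K22}
T.~Kobayashi, Bounded multiplicity theorems for induction and restriction,
J.~Lie Theory {\bf32} (2022), 197--238; arXiv:2109.14424.

\bibitem[KO13]{KO13}
T.~Kobayashi, T.~Oshima, Finite multiplicity theorems for induction and restriction,
Adv.\ Math.\ {\bf248} (2013), 921--944.

\bibitem[LXY26]{LXY26}
Y.~Li, J.~Xiao, J.~Yu, Regularity and the Gelfand property for complex symmetric pairs,
arXiv:2608.18928.

\bibitem[O88]{O88}
T.~Oshima, A realization of semisimple symmetric spaces and construction of boundary
value maps, Adv.\ Stud.\ Pure Math.\ {\bf14} (1988), 603--650.

\bibitem[RS80]{RS80}
M.~Reed, B.~Simon, Methods of Modern Mathematical Physics I, revised edition,
Academic Press, 1980.

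\bibitem[R63]{R63}
M.~Rosenlicht, A remark on quotient spaces, An.\ Acad.\ Brasil.\ Ci.\ {\bf35} (1963),
487--489.

\bibitem[Tn22]{Tn22}
Y.~Tanaka, Visible actions of compact Lie groups on complex spherical varieties,
J.~Differential Geom.\ {\bf120} (2022), 375--388.

\bibitem[Tu21]{Tu21}
T.~Tauchi, A generalization of the Kobayashi--Oshima uniformly bounded multiplicity
theorem, arXiv:2108.02139.

\bibitem[V86]{V86}
\'E.~B.~Vinberg, Complexity of actions of reductive groups, Funct.\ Anal.\ Appl.\
{\bf20} (1986), 1--11.

\bibitem[VK78]{VK78}
\'E.~B.~Vinberg, B.~N.~Kimelfeld, Homogeneous domains on flag manifolds and spherical
subgroups of semisimple Lie groups, Funct.\ Anal.\ Appl.\ {\bf12} (1978), 168--174.

\bibitem[Wal]{Wal}
N.~R.~Wallach, Real Reductive Groups I, II, Academic Press, 1988, 1992.

\bibitem[Y94]{Y94}
H.~Yamashita, Criteria for the finiteness of restriction of $U(\mathfrak g)$-modules to
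subalgebras and applications to Harish-Chandra modules, J.~Funct.\ Anal.\ {\bf121}
(1994), 296--329.

\end{thebibliography}
\end{document}
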